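\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Uniqueness of Ricci flow by the maximum principle]
{A maximum principle proof of uniqueness for Ricci flow with scaling invariant curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of M.-C.~Lee's theorem that a complete Ricci flow with $|\Rm|\leq \alpha t^{-1}$ is determined by its initial metric. The two flows are compared directly, without fixing a gauge or estimating an integral. The differences of their metrics and curvatures, each taken up to second derivatives, satisfy a closed system of inequalities with no gradient terms, and one explicit barrier controls this system. The same argument gives a Gaussian bound for the difference of two flows which agree initially on a ball.
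\end{abstract}

\maketitle

\section{Introduction}

A Ricci flow on a manifold $M^n$ with initial metric $g_0$ is a family of Riemannian metrics $g(t)$, smooth on $M\times[0,T]$, which solves
\begin{equation}\label{eqn:RF}
\partial_t g=-2\Ric(g),\qquad g(0)=g_0.
\end{equation}
It is called complete if each $g(t)$ is complete. This note concerns the question of when $g_0$ determines the flow.

Diffeomorphism invariance makes \eqref{eqn:RF} degenerate, so the question is not settled by linear parabolic theory. On closed manifolds it was answered by Hamilton \cite{Hamilton1982}, and DeTurck \cite{DeTurck} then found a gauge in which the equation is strictly parabolic. For complete flows of bounded curvature, uniqueness is due to Chen-Zhu \cite{ChenZhu}, who constructed the gauge by harmonic map heat flow. Kotschwar \cite{Kotschwar2014} gave a second proof by an energy method which needs no gauge.

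Flows constructed from metrics of unbounded curvature, such as those in \cite{BCW,SimonTopping}, typically obey only the scaling invariant bound $|\Rm|\leq\alpha t^{-1}$. Uniqueness in this class was proved by Lee, and our purpose is to give an elementary proof of his result.

\begin{thm}[Lee, Theorem 1.1 in \cite{Lee2025}]\label{thm:unique}
Let $g(t)$ and $\tilde g(t)$ be complete Ricci flows on $M\times[0,T]$ such that, for some $\alpha>0$,
\begin{equation}\label{eqn:curv}
|\Rm(g(t))|_{g(t)}+|\Rm(\tilde g(t))|_{\tilde g(t)}\leq \alpha t^{-1}\quad\text{on } M\times(0,T].
\end{equation}
If $g(0)=\tilde g(0)$, then $g(t)=\tilde g(t)$ for all $t\in[0,T]$.
\end{thm}

The difficulty is that $t^{-1}$ is not integrable, so that $g(t)$ and $\tilde g(t)$ are not known in advance to be uniformly equivalent. Before \cite{Lee2025}, the energy method had been applied under extra hypotheses. Kotschwar \cite{Kotschwar2014,Kotschwar2017} treated curvature $O(t^{-\gamma})$ with $\gamma<1$, Lee-Ma \cite{LeeMa} assumed that the flows are equivalent to $g_0$, and Lee \cite{Lee2017} treated small $\alpha$ when the curvature of $g_0$ grows polynomially. The proof in \cite{Lee2025} builds local harmonic map heat flows between the two solutions by induction over time scales, shows that they remain diffeomorphisms, and estimates the resulting Ricci-DeTurck flows. That strategy has since been extended to singular initial data by Flower \cite{FlowerAlex} and Flower-Lee-Schulze \cite{FLS}, and Huang-Peng \cite{HuangPeng} have used Theorem~\ref{thm:unique} to obtain strong uniqueness results.

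The proof below solves no auxiliary equation. It rests on two observations. Write
\[
h=\tilde g-g,\qquad S_k=\tilde\nabla^k\widetilde\Rm-\nabla^k\Rm .
\]
The first is that, for every $k$, the heat equation for $S_k$ involves only two derivatives of $h$, while the time derivative of $\nabla^2h$ involves no $S_k$ beyond $S_2$. Hence $(S_0,S_1,S_2)$ and $(h,\nabla h,\nabla^2h)$ satisfy a closed PDE-ODE system with no gradient terms, to which the pointwise maximum principle applies. The second is that the ODE part needs no lateral boundary condition on a domain which shrinks in time, while the PDE part is bounded by Shi's estimates as long as $h$ is small. The equivalence of the metrics is therefore needed only at the point where a barrier is first touched, and there the barrier itself provides it. The outcome is a local estimate, which contains Theorem~\ref{thm:unique} as the limit $R\to\infty$.

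\begin{thm}\label{thm:local}
There is $\hat T(n,\alpha)>0$ with the following property. Let $g(t)$ and $\tilde g(t)$ be complete Ricci flows on $M^n\times[0,T]$ satisfying \eqref{eqn:curv}, and suppose that $g(0)=\tilde g(0)$ on a ball $B_{g(0)}(x_0,R)$. Then for $0<t\leq\min\{T,\hat TR^2\}$,
\[
|\tilde g(t)-g(t)|_{g(t)}(x_0)\leq 2^{-R^2/(512\,t)}.
\]
\end{thm}

Several ingredients come from earlier work. Our system is a prolongation of the one in Kotschwar's proof of backward uniqueness \cite{Kotschwar2010}, which in turn follows an idea of Alexakis \cite{Alexakis}. Kotschwar's system stops at $S_1$, so that its ODE part contains $\nabla S_1$, and it is treated by integral estimates. Adjoining $S_2$ removes this term. Absorbing a coefficient of size $t^{-1}$ by infinite order vanishing at $t=0$, and localizing with the evolving distance, are the ideas behind the maximum principles of Huang-Tam \cite{HuangTam} and Lee-Tam \cite{LeeTam}; the latter is also used in \cite{Lee2025}. Cook \cite{Cook} adapted the former to PDE-ODE systems, for small $\alpha$, to show that product structures are preserved. For scalar subsolutions, Gaussian bounds were obtained by Flower \cite{FlowerMP}, also by optimizing over a family of barriers. None of these results is used in our proof.

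In Section~\ref{sec:pre} we recall the classical facts that we need, each of which concerns a single Ricci flow, and prove a maximum principle. Section~\ref{sec:diff} derives the system for the difference of two flows. Both theorems are proved in Section~\ref{sec:unique}.

\section{Preliminaries on Ricci flows}\label{sec:pre}

Manifolds are connected, without boundary and of dimension $n\geq2$. We regard $\Rm$ as a tensor with one upper index, so that $\Ric=\tr\Rm$ for a trace which does not involve the metric. The symbol $W*W'$ denotes a universal linear combination of contractions of $W\otimes W'$, possibly using the metric and its inverse.

Throughout this section, $g(t)$ is a complete Ricci flow on $M\times[0,T]$ with $|\Rm|\leq\alpha t^{-1}$ for $t>0$. Its distance function is $d_t$, and $\Delta=g^{ij}\nabla_i\nabla_j$.

\subsection{Evolution equations and Shi's estimates}

By \cite[\S7 and \S13]{Hamilton1982}, for every time-dependent tensor field $W$ and every $k\geq0$,
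\begin{align}
\partial_t\nabla W&=\nabla\partial_tW+\nabla\Ric*W,\label{eqn:commute}\\
(\partial_t-\Delta)\nabla^k\Rm&=Q_k(g):=\sum_{i+j=k}\nabla^i\Rm*\nabla^j\Rm.\label{eqn:evo-Rm}
\end{align}
Shi's estimates \cite{Shi} (see also \cite[\S13]{Hamilton1995}) state that a complete Ricci flow with $|\Rm|\leq\alpha\tau^{-1}$ on a closed time interval of length $\tau$ satisfies $|\nabla^k\Rm|\leq C(n,k,\alpha)\tau^{-1-k/2}$ at the final time. Applied on $[t/2,t]$, they give
\begin{equation}\label{eqn:Shi}
|\nabla^k\Rm|\leq C(n,k,\alpha)\,t^{-1-k/2}\quad\text{on }M\times(0,T].
\end{equation}

\subsection{A distance-like function}

The eigenvalues of $\Ric$ are at most $(n-1)\alpha t^{-1}$ in absolute value. We use one consequence of the upper bound and one of the lower bound.

The Hamilton-Perelman distortion estimate (\cite[\S17]{Hamilton1995}, \cite[Lemma 8.3(b)]{Perelman}) states that $\frac{d}{dt}d_t(x,y)\geq-4(n-1)r^{-1}$, in the sense of forward difference quotients, at any time when $\Ric\leq(n-1)r^{-2}$ on $M$. Taking $r=\sqrt{t/\alpha}$ and integrating, we see that
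\begin{equation}\label{eqn:distortion}
t\mapsto d_t(x,y)+8(n-1)\sqrt{\alpha t}\quad\text{is non-decreasing on }[0,T].
\end{equation}
The endpoint $t=0$ is included because $d_t(x,y)$ is continuous on $M\times M\times[0,T]$. Indeed, for each $s\in[0,T]$ the closed $g(s)$-balls are compact, and $g(t)\to g(s)$ uniformly on them as $t\to s$.

Laplacian comparison, in the barrier form due to Calabi \cite{Calabi}, gives the following. If $t>0$ and $x_1\neq x_0$, there is a smooth function $\bar d\geq d_t(x_0,\cdot)$ near $x_1$ such that, at $x_1$,
\begin{equation}\label{eqn:Calabi}
\bar d=d_t(x_0,x_1),\qquad|\nabla\bar d|=1,\qquad\Delta\bar d\leq n\left(\bar d^{\,-1}+\sqrt{\alpha/t}\right).
\end{equation}
Here we have written $n$ instead of $n-1$ to absorb the arbitrarily small error in Calabi's construction.

\begin{lma}\label{lma:eta}
Let $x_0\in M$ and $\beta=8n(1+\sqrt\alpha)$. The continuous function
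\[
\eta(x,t)=\sqrt{d_t(x_0,x)^2+t}+8(n-1)\sqrt{\alpha t}
\]
has the following properties.
\begin{enumerate}
\item[(a)] It is non-decreasing in $t$, with $\eta(x,0)=d_0(x_0,x)$ and $\eta(x_0,t)\leq\beta\sqrt t$.
\item[(b)] For each $x_1\in M$ and $t>0$, there is a smooth function $\bar\eta\geq\eta(\cdot,t)$ near $x_1$ such that $\bar\eta=\eta$, $|\nabla\bar\eta|\leq1$ and $\Delta\bar\eta\leq\beta t^{-1/2}$ at $x_1$.
\end{enumerate}
\end{lma}

\begin{proof}
For $d\geq0$, the expression $\sqrt{d^2+t}$ is increasing in both variables and $1$-Lipschitz in $d$. So (a) follows from \eqref{eqn:distortion}.

For (b), if $x_1=x_0$ we take $\bar\eta=\eta(\cdot,t)$. This is smooth near $x_0$, with $\nabla\bar\eta=0$ and $\Delta\bar\eta=nt^{-1/2}$ at $x_0$. Otherwise we define $\bar\eta$ by replacing $d_t(x_0,\cdot)$ with the function $\bar d$ from \eqref{eqn:Calabi}. Then at $x_1$ we have $|\nabla\bar\eta|\leq1$ and
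\[
\Delta\bar\eta=\frac{\bar d\,\Delta\bar d}{(\bar d^2+t)^{1/2}}+\frac{t}{(\bar d^2+t)^{3/2}}\leq\frac{n+n\sqrt\alpha+1}{\sqrt t}\leq\frac{\beta}{\sqrt t}.\qedhere
\]
\end{proof}

\subsection{A localized maximum principle for PDE-ODE systems}

In the next statement no bound on $v$ is assumed, and the differential inequalities are required only where $v\leq1$.

\begin{prop}\label{prop:MP}
Let $x_0\in M$ and $R,K>0$. Let $u,v$ be smooth non-negative functions on $M\times[0,T]$ such that
\begin{enumerate}
\item[(i)] at every point where $t>0$ and $v\leq1$,
\[
u<1,\qquad(\partial_t-\Delta)u\leq\frac Kt(u+v),\qquad\partial_tv\leq\frac Kt(u+v);
\]
\item[(ii)] for every $m\in\mathbb N$, $u+v=O(t^m)$ as $t\to0$, uniformly on the closed ball $\overline B_{g(0)}(x_0,R)$.
\end{enumerate}
Then for every real $N\geq8K+4\beta^2$ and every $t\in(0,T]$ with $8\sqrt{Nt}\leq R$,
\[
\max\{u,v\}(x_0,t)\leq\left(\frac{8\sqrt{Nt}}R\right)^N.
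\]
\end{prop}

\begin{proof}
Let $\rho=R-\eta$, with $\eta$ from Lemma~\ref{lma:eta}, and define
\[
\Omega=\left\{(x,t)\in M\times[0,T]:\rho(x,t)\geq4\sqrt{Nt}\right\},\qquad w=\left(\frac{4\sqrt{Nt}}{\rho}\right)^N.
\]
Since $\rho$ is non-increasing in time,
\begin{equation}\label{eqn:shrink}
(x,t)\in\Omega\quad\Longrightarrow\quad\{x\}\times[0,t]\subset\Omega.
\end{equation}
In particular $\Omega$ is a closed subset of $\overline B_{g(0)}(x_0,R)\times[0,T]$, and hence is compact. On $\Omega\cap\{t>0\}$ the function $w$ is continuous and $(4\sqrt{Nt}/R)^N\leq w\leq1$. We claim that
\begin{equation}\label{eqn:claim}
\max\{u,v\}<w\quad\text{on }\Omega\cap\{t>0\}.
\end{equation}

By (ii) and the lower bound for $w$, this holds for all sufficiently small $t$. If it fails somewhere, then by compactness it fails at a point $(x_1,t_1)\in\Omega$ with $t_1>0$ minimal. By \eqref{eqn:shrink} and continuity in time, $\max\{u,v\}\leq w$ on $\Omega\cap\{0<t\leq t_1\}$. Thus one of the functions $u,v$, call it $f$, equals $w$ at $(x_1,t_1)$. At this point $v\leq w\leq1$, so (i) applies, and $u+v\leq2w$.

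For $0<t\leq t_1$, the monotonicity of $\rho$ gives
\[
f(x_1,t)\leq w(x_1,t)\leq(t/t_1)^{N/2}\,w(x_1,t_1),
\]
with equality at $t=t_1$. Therefore
\begin{equation}\label{eqn:time}
\partial_tf\geq\frac{Nw}{2t_1}\quad\text{at }(x_1,t_1).
\end{equation}
If $f=v$, then (i) yields $N/2\leq2K$, contrary to $N>8K$.

If $f=u$, then $w=u<1$ at $(x_1,t_1)$ by (i). Hence $\rho(x_1,t_1)>4\sqrt{Nt_1}$, and $(x,t_1)\in\Omega$ for all $x$ near $x_1$. Take $\bar\eta$ from Lemma~\ref{lma:eta}(b) and let $\bar w=\big(4\sqrt{Nt_1}/(R-\bar\eta)\big)^N$. Near $x_1$ we have $u(\cdot,t_1)\leq w(\cdot,t_1)\leq\bar w$, with equality at $x_1$. So at $(x_1,t_1)$,
\begin{align*}
\Delta u\leq\Delta\bar w&=Nw\left(\frac{\Delta\bar\eta}{\rho}+\frac{(N+1)|\nabla\bar\eta|^2}{\rho^2}\right)\\
&\leq\frac{Nw}{t_1}\left(\frac{\beta}{4\sqrt N}+\frac{N+1}{16N}\right)\leq\frac{Nw}{4t_1},
\end{align*}
because $N\geq4\beta^2\geq1$. Together with \eqref{eqn:time} and (i) this yields $N/4\leq2K$, again contrary to $N>8K$. This proves \eqref{eqn:claim}.

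Finally, if $8\sqrt{Nt}\leq R$, then $\rho(x_0,t)\geq R-\beta\sqrt t\geq R/2\geq4\sqrt{Nt}$. Hence $(x_0,t)\in\Omega$ and $w(x_0,t)\leq(8\sqrt{Nt}/R)^N$.
\end{proof}

\section{The difference of two Ricci flows}\label{sec:diff}

In this section, $g(t)$ and $\tilde g(t)$ are complete Ricci flows on $M\times[0,T]$ satisfying \eqref{eqn:curv}. Objects belonging to $\tilde g(t)$ carry a tilde, and all norms are taken with respect to $g(t)$. With $h=\tilde g-g$ and $S_k=\tilde\nabla^k\widetilde\Rm-\nabla^k\Rm$, we define smooth functions on $M\times[0,T]$ by
\begin{equation}\label{eqn:UV}
U=\sum_{k=0}^2t^{k+2}|S_k|^2,\qquad V=\sum_{k=0}^2t^k|\nabla^kh|^2.
\end{equation}
We show that, up to constant factors, they satisfy the two hypotheses of Proposition~\ref{prop:MP}.

\begin{lma}\label{lma:system}
There is $L(n,\alpha)\geq1$ such that at every point where $t>0$ and $V\leq\frac14$,
\[
U\leq L,\qquad(\partial_t-\Delta)U\leq\frac Lt(U+V),\qquad\partial_tV\leq\frac Lt(U+V).
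\]
\end{lma}

\begin{proof}
Passing to the flows $\lambda^{-1}g(\lambda t)$ and $\lambda^{-1}\tilde g(\lambda t)$ preserves \eqref{eqn:curv} and replaces $U,V$ by $U(x,\lambda t),V(x,\lambda t)$. We may therefore assume that the given point lies at time $t=1$. The identities below hold everywhere. The inequalities are asserted only at the given point, and $C$ denotes constants depending only on $n$ and $\alpha$.

Since $|h|\leq\frac12$, we have $\frac12g\leq\tilde g\leq\frac32g$ and $|\tilde g^{-1}-g^{-1}|\leq C|h|$. In particular the two metrics define comparable norms at this point, and \eqref{eqn:Shi}, applied to each flow, gives
\begin{equation}\label{eqn:bounded}
|\nabla^k\Rm|+|\tilde\nabla^k\widetilde\Rm|\leq C\quad\text{for }0\leq k\leq4.
\end{equation}
It follows that $U\leq C$.

\medskip
\noindent\emph{Step 1: comparison of the connections.} The tensor $A=\tilde\Gamma-\Gamma$ is given by
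\[
A_{ij}^l=\tfrac12\tilde g^{lm}\left(\nabla_ih_{jm}+\nabla_jh_{im}-\nabla_mh_{ij}\right).
\]
As $\nabla_p\tilde g^{lm}=-\tilde g^{la}\tilde g^{mb}\nabla_ph_{ab}$, we obtain
\[
|A|+|\nabla A|\leq C\left(|\nabla h|+|\nabla h|^2+|\nabla^2h|\right)\leq C\sqrt V.
\]
For any tensor field $W$,
\begin{align*}
(\tilde\nabla-\nabla)W&=A*W,\\
(\tilde\nabla^2-\nabla^2)W&=\nabla A*W+A*\tilde\nabla W+A*A*W,\\
(\tilde\Delta-\Delta)W&=(\tilde g^{ij}-g^{ij})\tilde\nabla_i\tilde\nabla_jW+g^{ij}(\tilde\nabla_i\tilde\nabla_j-\nabla_i\nabla_j)W,
\end{align*}
where the second identity follows by applying the first to $\tilde\nabla W$ and to $W$. Consequently
\begin{equation}\label{eqn:compare}
\sum_{k=1}^2\big|(\tilde\nabla^k-\nabla^k)W\big|+\big|(\tilde\Delta-\Delta)W\big|\leq C\sqrt V\,\sum_{j=0}^2|\tilde\nabla^jW|.
\end{equation}

\medskip
\noindent\emph{Step 2: the curvatures.} Let $0\leq k\leq2$. Subtracting the equations \eqref{eqn:evo-Rm} for the two flows,
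\[
(\partial_t-\Delta)S_k=(\tilde\Delta-\Delta)\tilde\nabla^k\widetilde\Rm+Q_k(\tilde g)-Q_k(g).
\]
The first term on the right has norm at most $C\sqrt V$, by \eqref{eqn:bounded} and \eqref{eqn:compare} with $W=\tilde\nabla^k\widetilde\Rm$. The components of $Q_k(g)$ are universal polynomials in those of $g,g^{-1},\Rm,\dots,\nabla^k\Rm$. In a $g$-orthonormal basis, these arguments and their counterparts for $\tilde g$ are bounded by $C$. The mean value theorem then gives $|Q_k(\tilde g)-Q_k(g)|\leq C(|h|+|S_0|+\dots+|S_k|)$. Hence
\begin{equation}\label{eqn:PDE}
|(\partial_t-\Delta)S_k|\leq C\sqrt{U+V}.
\end{equation}

\medskip
\noindent\emph{Step 3: the metrics.} Let $0\leq k\leq2$. Starting from $\partial_th=-2(\widetilde\Ric-\Ric)$ and using \eqref{eqn:commute} $k$ times, we find
\begin{align*}
\partial_t\nabla^kh&=-2\nabla^k(\widetilde\Ric-\Ric)+\sum_{j=1}^k\nabla^j\Ric*\nabla^{k-j}h\\
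&=-2\tr S_k+2(\tilde\nabla^k-\nabla^k)\widetilde\Ric+\sum_{j=1}^k\nabla^j\Ric*\nabla^{k-j}h.
\end{align*}
Here $\tr S_k=\tilde\nabla^k\widetilde\Ric-\nabla^k\Ric$, since the trace commutes with both connections. By \eqref{eqn:bounded} and \eqref{eqn:compare} with $W=\widetilde\Ric$,
\begin{equation}\label{eqn:ODE}
|\partial_t\nabla^kh|\leq C\sqrt{U+V}.
\end{equation}

\medskip
To conclude, note that $|\partial_tg|\leq C$, so each of the tensors $W=S_k$, $W=\nabla^kh$ satisfies
\begin{align*}
(\partial_t-\Delta)|W|^2&\leq2|W|\,|(\partial_t-\Delta)W|+C|W|^2,\\
\partial_t|W|^2&\leq2|W|\,|\partial_tW|+C|W|^2.
\end{align*}
Insert \eqref{eqn:PDE} in the first inequality and \eqref{eqn:ODE} in the second, and sum over $k$. Differentiating the powers of $t$ in \eqref{eqn:UV} adds at most $4U$ and $2V$ respectively. Thus $(\partial_t-\Delta)U\leq C(U+V)$ and $\partial_tV\leq C(U+V)$.
\end{proof}

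The second hypothesis is qualitative: the implied constants below may depend on the flows and on the ball.

\begin{lma}\label{lma:vanish}
If $g(0)=\tilde g(0)$ on $B=B_{g(0)}(x_0,R)$, then for every $m\in\mathbb N$ we have $U+V=O(t^m)$ as $t\to0$, uniformly on $\overline B$.
\end{lma}

\begin{proof}
In local coordinates, \eqref{eqn:RF} expresses $\partial_tg$ as a universal smooth function of $g$ and its spatial derivatives of order at most two. By induction, $\partial_t^jg$ is a universal smooth function of $g$ and its spatial derivatives of order at most $2j$. The same formulas hold for $\tilde g$. Hence all space-time derivatives of $g$ and $\tilde g$ agree on $B\times\{0\}$, and by continuity on $\overline B\times\{0\}$. It follows that all time derivatives of $\nabla^kh$ and $S_k$ vanish there, and so $\partial_t^j(U+V)=0$ on $\overline B\times\{0\}$ for every $j\geq0$. Since $\overline B$ is compact, Taylor's theorem in $t$ gives the result.
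\end{proof}

\section{Uniqueness of Ricci flows}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $L$ be the constant from Lemma~\ref{lma:system}, and set $u=U/(2L)$ and $v=4V$. Then $U+V\leq2L(u+v)$, so Lemma~\ref{lma:system} gives hypothesis (i) of Proposition~\ref{prop:MP} with $K=8L^2$. Lemma~\ref{lma:vanish} gives hypothesis (ii).

Let $\hat T=\big(256(8K+4\beta^2)\big)^{-1}$, which depends only on $n$ and $\alpha$. Fix a time $t_0$ with $0<t_0\leq\min\{T,\hat TR^2\}$, and take $N=R^2/(256\,t_0)$. Then $N\geq8K+4\beta^2$ and $8\sqrt{Nt_0}=R/2$. Proposition~\ref{prop:MP} now yields
\[
|h|^2(x_0,t_0)\leq v(x_0,t_0)\leq2^{-N}=2^{-R^2/(256\,t_0)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Fix $x_0\in M$ and $t\in(0,T]$. Since $g(0)=\tilde g(0)$ on all of $M$, Theorem~\ref{thm:local} applies at $(x_0,t)$ for every $R\geq(t/\hat T)^{1/2}$. Letting $R\to\infty$ gives $g(t)=\tilde g(t)$ at $x_0$.
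\end{proof}

\end{document}
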